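\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Disc}{{\sf Disc}}
\newcommand{\Init}{{\sf Init}}
\newcommand{\Step}{{\sf Step}}
\newcommand{\Fin}{{\sf Fin}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\out}[1]{\langle #1\rangle}

\title{Undecidability of Secure Equilibria\\ in Discounted Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic turn-based games on weighted graphs with discounted-sum payoffs, and ask whether there is a secure equilibrium whose payoff lies between two given thresholds. Bruy\`ere, Meunier and Raskin left this problem open for two players. For four or more players, we determine exactly for which rational discount factors $\lambda$ it is decidable. If $1/\lambda$ is an integer, it is decidable for any number of players. For every other $\lambda$, it is undecidable with four players and $\Sigma^1_1$-complete with six. It is then strictly harder than the same problem for Nash equilibria, the best equilibrium payoff of a player cannot be approximated, and the required equilibria may all be non-computable. The proofs use no number-theoretic conjecture. The cases of two and three players remain open when $1/\lambda$ is not an integer.
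\end{abstract}

\section{Introduction}

When a reactive system consists of components with their own objectives, its possible designs are naturally described as equilibria of a game played on a graph. In a Nash equilibrium, no player can gain by changing his strategy. He may however be able to hurt the others at no cost to himself. \emph{Secure equilibria}~\cite{CHJ06} exclude this possibility, which is why they underlie assume-guarantee synthesis~\cite{CH07}.

A game usually has many secure equilibria, and a designer wants one that meets given payoff requirements. This is the \emph{constrained existence problem}. Bruy\`ere, Meunier and Raskin~\cite{BMR14} solved it for two players and the inf, sup, lim inf, lim sup and mean-payoff measures. The discounted sum was the one measure they left open. They showed that an algorithm would also solve the \emph{target discounted-sum problem}, which asks whether a given rational equals $\sum_k w_k\lambda^k$ for some sequence $w$ over two given weights. That problem is still open~\cite{BHO15,Bok26}. The reduction explains why no algorithm has been found, but it does not tell whether one exists.

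In this paper, we answer this question for multi-player games. We use the same arenas, pure strategies, and a single rational discount factor $\lambda$ shared by all players.

\paragraph{Contributions.}
(1) For every $\lambda$ such that $1/\lambda$ is not an integer, the constrained existence problem is undecidable with four players. (2) With six players it is $\Sigma^1_1$-complete, and so lies outside the arithmetical hierarchy. For Nash equilibria, the same problem is co-recursively enumerable~\cite{BRB23,Bri26}. Thus the security condition, although it only breaks ties, makes the problem strictly harder. Both lower bounds hold for a single threshold and with a constant gap. (3) When $1/\lambda$ is an integer, the problem is decidable for any number of players. So the condition on $\lambda$ in (1) and (2) is exact.

The lower bounds rest on two ideas. First, if $\lambda=p/q$ with $p\geq 2$, then $m$ moves can adjust a discounted sum with precision about $q^{-m}$, which is much finer than $\lambda^m$. A player can therefore write, and later overwrite, the digits of his sum at positions that the play has not yet reached. Second, security forces a deviating player to reproduce an infinite word fixed by the equilibrium. The equilibrium thus commits to an infinite computation, and each possible error in it is checked by a separate deviation.

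We do not settle the two-player problem of~\cite{BMR14} when $1/\lambda$ is not an integer, nor the target discounted-sum problem.

\paragraph{Related work.}
We use the multi-player definition of secure equilibrium from~\cite{BBDG13,DFKSV14}. De Pril et al.~\cite{DFKSV14} proved that such equilibria exist in all discounted games. Their constrained existence for Boolean objectives is studied in~\cite{MTS25}. Ummels and Wojtczak~\cite{UW11} proved undecidability of constrained existence in \emph{stochastic} games, by encoding counters in probabilities. Our games have no randomness. Obstacles related to the target discounted-sum problem were also met for multi-objective Markov decision processes~\cite{CFW13}, interval games~\cite{HR14}, Stackelberg values~\cite{FGR20}, and Nash and subgame perfect equilibria~\cite{BRB23}.

Several of our tools have known sources. The digit selection in Lemma~\ref{lem:write} is a variant of the division algorithm for rational base numeration~\cite{AFS08}. Letting one player simulate a machine while the other may challenge each step is standard, see for instance~\cite{Vel15}. For integer $1/\lambda$, we use the fact that finite automata can compare discounted sums~\cite{BH14,BCV18}.

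\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} gives the definitions and states our results. Section~\ref{sec:protocol} reduces the study of secure equilibria in certain games to that of two-player \emph{protocols}. Section~\ref{sec:cert} builds a protocol that checks finite computations. We derive the lower bounds in Section~\ref{sec:undec}, treat integer $1/\lambda$ in Section~\ref{sec:int}, and conclude in Section~\ref{sec:concl}.

\section{Discounted Games and Studied Problem}\label{sec:prelim}

\subsection{Discounted Games}

\begin{definition}
An $n$-player \emph{discounted game} $\G=(V,(V_i)_{1\le i\le n},E,r,\lambda,v_0)$ consists of a finite directed graph $(V,E)$ in which every vertex has a successor, a partition $(V_i)_i$ of $V$ among the players, weight functions $r_i:E\to\IQ$, a rational discount factor $\lambda\in\,]0,1[$, and an initial vertex $v_0$.
\end{definition}

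A \emph{play} $\rho=\rho_0\rho_1\ldots$ is an infinite path from $v_0$, and a \emph{history} is a finite one. The \emph{payoff} of $\rho$ is the vector $\Disc(\rho)$ with components
\[
\Disc_i(\rho)=(1-\lambda)\sum_{k\ge0}\lambda^k\, r_i(\rho_k,\rho_{k+1}).
\]
A \emph{strategy} of player $i$ maps each history ending in $V_i$ to a successor of its last vertex. A \emph{profile} $\sigma=(\sigma_i)_i$ determines a play $\out{\sigma}$, its \emph{outcome}. We write $\sigma_{-i}$ for the strategies of the players other than $i$.

\subsection{Equilibria}

For $x,y\in\mathbb{R}^n$, we write $x\prec_i y$ if
\[
x_i<y_i \qquad\text{or}\qquad \big(x_i=y_i,\ \ y_j\le x_j \text{ for all } j,\ \text{ and } y\ne x\big).
\]

\begin{definition}[\cite{BBDG13,DFKSV14}]
A strategy $\tau_i$ is a \emph{profitable deviation} from a profile $\sigma$ if $\Disc(\out{\sigma})\prec_i\Disc(\out{\tau_i,\sigma_{-i}})$. A \emph{secure equilibrium} is a profile from which no player has a profitable deviation.
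\end{definition}

For $n=2$, this is the lexicographic definition of~\cite{BMR14}.

\begin{example}
Suppose that player~1 chooses between three plays, with payoffs $(0,1,1)$, $(0,1,0)$ and $(0,0,2)$. All three choices are Nash equilibria. The first is not secure, because switching to the second hurts player~3 and helps nobody. The other two are secure. An indifferent player thus behaves as an adversary with a conjunction of objectives, one for each other player.
\end{example}

\subsection{Problem and Main Theorems}

\begin{problem}\label{prob}
Given a discounted game and thresholds $\mu,\nu\in(\IQ\cup\{\pm\infty\})^n$, is there a secure equilibrium $\sigma$ such that $\mu\le\Disc(\out{\sigma})\le\nu$?
\end{problem}

Recall that $\Pi^0_1$ is the class of co-recursively enumerable sets. The class $\Sigma^1_1$ contains the sets definable by an existential quantifier over sets of integers, followed by an arithmetical formula.

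\begin{theorem}\label{thm:four}
Fix a rational $\lambda$ such that $1/\lambda$ is not an integer, and fix $n\geq4$. Then Problem~\ref{prob} is $\Pi^0_1$-hard, hence undecidable.
\end{theorem}

\begin{theorem}\label{thm:six}
Fix a rational $\lambda$ such that $1/\lambda$ is not an integer, and fix $n\geq6$. Then Problem~\ref{prob} is $\Sigma^1_1$-complete.
\end{theorem}

In both lower bounds, the only constraint is $\Disc_1\ge0$, and every play gives player~1 either $0$ or at most $-1$. Hence no algorithm approximates his best secure equilibrium payoff with error less than $1/2$.

\begin{corollary}\label{cor}
For every rational $\lambda$ such that $1/\lambda$ is not an integer, some six-player game has a secure equilibrium with $\Disc_1\ge0$, but has none that is computable, or even hyperarithmetical.
\end{corollary}

\begin{theorem}\label{thm:int}
If $1/\lambda$ is an integer, then the outcomes of secure equilibria form an effectively $\omega$-regular set. Problem~\ref{prob} is then decidable in exponential space, for any number of players.
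\end{theorem}

Table~\ref{tab} summarizes these results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Players & $1/\lambda$ integer & $1/\lambda$ not an integer\\
\hline
2 or 3 & decidable & open\\
4 or 5 & decidable & undecidable\\
6 or more & decidable & $\Sigma^1_1$-complete\\
\hline
\end{tabular}
\medskip
\caption{Status of Problem~\ref{prob} (see Theorems~\ref{thm:four}--\ref{thm:int})}\label{tab}
\end{table}

\section{Protocols and Equilibria}\label{sec:protocol}

In this section we introduce an auxiliary game between an \emph{attacker} and a \emph{defender}. We then relate it to secure equilibria (Proposition~\ref{prop:game}).

\subsection{Protocols}

\begin{definition}
A \emph{protocol} $\Pro$ has a finite alphabet $\Gamma$, a discount factor $\delta$, a finite set of states, some of which are initial, and a finite set of \emph{moves} $(s,a,y,z,\varepsilon,S)$. Here $s$ is the source state, $a\in\Gamma$, $y,z\in\IZ$, $\varepsilon\in\{0,1\}$, and $S$ is a set of one or two target states. Every state is the source of some move.
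\end{definition}

A move is \emph{closing} if $\varepsilon=1$, and \emph{neutral} if $y=z=\varepsilon=0$. The attacker first picks an initial state. At each time $k=0,1,\ldots$, he picks a move from the current state, and the defender picks the next state among its targets. The resulting \emph{run} \emph{spells} the word $a_0a_1\ldots\in\Gamma^\omega$ and has three sums
\[
Y=\sum_{k}\delta^k y_k,\qquad Z=\sum_k\delta^k z_k,\qquad P=\sum_k\delta^k\varepsilon_k .
\]
We call $Y$ and $Z$ the \emph{registers}. Their \emph{contents at time $t$} are the partial sums over $k<t$. The run is \emph{successful} if
\begin{equation}\label{eq:success}
P>0,\qquad Y\le P,\qquad Z\le P,\qquad -Y-Z\le P.
\end{equation}

\begin{definition}
A word $w\in\Gamma^\omega$ is \emph{refutable} if the attacker has a strategy under which every run spells $w$ and is successful. It is \emph{defensible} if the defender has a strategy under which no run spelling $w$ is successful.
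\end{definition}

\subsection{From Protocols to Games}

\begin{proposition}\label{prop:game}
Let $\Pro$ be a protocol with $\delta=\lambda^K\le 1/(2|\Gamma|+8)$ for some $K\ge2$. Suppose that it has an initial state {\sf idle} with, for every letter, a neutral move whose only target is {\sf idle}. One can construct a six-player game with discount factor $\lambda$, in which every play gives player~1 either $0$ or at most $-1$, such that:
\begin{enumerate}
\item if some word is defensible, then some secure equilibrium gives player~1 payoff~$0$;
\item if every word is refutable, then no secure equilibrium gives player~1 payoff~$0$.
\end{enumerate}
If $|\Gamma|=1$, four players suffice.
\end{proposition}

\begin{proof}
All weights not mentioned below are $0$. The game starts with a path $g_2g_3g_4g_1$, where $g_j$ belongs to player $j$. For $j\in\{2,3,4\}$, there is also an edge from $g_j$ to a sink $\bot_j$. The loop on $\bot_j$ has weight $-\lambda^{-3}$ for player~1, weight $0$ for player $j$, and weight $1$ for the other two players of $\{2,3,4\}$. A play that ends in $\bot_j$ gives at most $-1$ to player~1, gives $0$ to player $j$, and gives a positive payoff to those two players.

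From $g_1$ there is an edge to each initial state of $\Pro$. The states of $\Pro$ are vertices of player~1, and its moves are vertices of player~2. Fix a bijection $d:\Gamma\to\{1,\ldots,|\Gamma|\}$. For each move $m=(s,a,y,z,\varepsilon,S)$, there is an edge from $s$ to $m$ with weights
\[
\big(0,\ \ y-\varepsilon,\ \ z-\varepsilon,\ \ -y-z-\varepsilon,\ \ d(a),\ \ -d(a)\big).
\]
From $m$, a path of $K-1$ edges leads to each state of $S$, through fresh vertices with a single successor.

Plays through $g_1$ correspond to runs. Player~1 is the attacker and player~2 is the defender. Let $X(w)=\sum_k\delta^kd(w_k)$ and $\kappa=(1-\lambda)\lambda^4$. A run that spells $w$ has payoff
\begin{equation}\label{eq:payoff}
\kappa\cdot\big(0,\ \ Y-P,\ \ Z-P,\ \ -Y-Z-P,\ \ X(w),\ \ -X(w)\big).
\end{equation}
The map $X$ is injective: if $w$ and $w'$ first differ at position $k$, then $|X(w)-X(w')|\ge\delta^k(1-2|\Gamma|\delta)>0$. Put $x(w)=\kappa\cdot(0,0,0,0,X(w),-X(w))$. Components 2, 3 and 4 of~(\ref{eq:payoff}) add up to $-3\kappa P$. Hence the payoff $x'$ of a run satisfies
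\begin{equation}\label{eq:key}
x(w)\prec_1x' \quad\Longleftrightarrow\quad \text{the run spells $w$ and is successful.}
\end{equation}

(1) Let $w$ be defensible. Consider the profile in which nobody moves to a sink, player~1 goes to {\sf idle} and spells $w$ there, and player~2 follows a defending strategy for $w$. Its payoff is $x(w)$. By~(\ref{eq:key}), player~1 has no profitable deviation. A player $j\in\{2,3,4\}$ can change the outcome only by moving to $\bot_j$. This leaves his payoff at $0$ and increases the payoff of another player, so it is not profitable. Players 5 and 6 have no choice to make. The profile is therefore a secure equilibrium.

(2) Suppose that a secure equilibrium gives player~1 payoff $0$. Its outcome passes through $g_1$ and spells some word $w$. Each player $j\in\{2,3,4\}$ receives at least $0$, since he could move to $\bot_j$. These three payoffs add up to $-3\kappa P\le0$, so they are all $0$, and the payoff vector is $x(w)$. By~(\ref{eq:key}), a strategy that refutes $w$ is a profitable deviation for player~1. So $w$ is not refutable.

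If $|\Gamma|=1$, all runs spell the same word. Then~(\ref{eq:key}) still holds after players 5 and 6 are removed.
\qed\end{proof}

\section{Checking Certificates with Two Registers}\label{sec:cert}

In this section and the next, $\lambda=p_0/q_0$ is in lowest terms and $1/\lambda$ is not an integer, that is, $p_0\ge2$. We fix an integer $c\geq 1$ such that
\[
p_0^{\,c}\ge q_0.
\]
The existence of $c$ is our only use of the hypothesis on $\lambda$.

We identify a word over a product alphabet with a tuple of words of equal length. We write $w[N,\ell]$ for the factor $w_N\ldots w_{N+\ell-1}$.

\begin{definition}
A \emph{certificate system} consists of finite alphabets $\Gamma$ and $\Delta$, a word $\pi\in\Gamma^*$, a set $F\subseteq\Gamma$, and regular languages $\Init\subseteq\Delta^+$, $\Step\subseteq(\Delta\times\Delta)^+$ and $\Fin\subseteq(\Delta\times\Gamma)^+$.

A word $w\in\Gamma^\omega$ is \emph{admissible} if it begins with $\pi$ and has infinitely many letters in $F$. A \emph{certificate} against $w$ at position $N$ is a sequence $u_0,\ldots,u_J\in\Delta^\ell$, with $J\ge1$, such that
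\[
u_0\in\Init,\qquad (u_{j-1},u_j)\in\Step\ \ (1\le j\le J),\qquad (u_J,w[N,\ell])\in\Fin.
\]
It is \emph{timely} if $N\ge(2c)^{J+1}(\ell+3)$.
\end{definition}

\begin{proposition}\label{prop:cert}
From a certificate system, one can construct a protocol over $\Gamma$ that satisfies the hypotheses of Proposition~\ref{prop:game} and such that, for every $w\in\Gamma^\omega$:
\begin{enumerate}
\item if $w$ is not admissible, or there is a timely certificate against $w$, then $w$ is refutable;
\item if $w$ is admissible and there is no certificate against $w$, then $w$ is defensible.
\end{enumerate}
\end{proposition}

The attacker will write $u_0,u_1,\ldots$ alternately into the two registers. All these words are stored at position $N$, and all are written before time $N$. After each step, the defender may require that the two registers be compared.

\subsection{Storing Words in a Register}

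Let $D=|\Delta|+1$ and $A=\max\{|\Gamma|,D\}$. Choose $K\ge2$ such that $\delta=\lambda^K\le1/(2A+8)$. Write $\delta=p/q$ with $p=p_0^K$ and $q=q_0^K$. Then $p$ and $q$ are coprime, $p^c\ge q$ and $q\ge10p$.

Fix a bijection $d:\Delta\to\{1,\ldots,D-1\}$. The \emph{code} of a word $u=\alpha_0\ldots\alpha_{\ell-1}\in\Delta^+$ at position $N$ is
\[
[N,u]=\sum_{k<\ell}d(\alpha_k)\,\delta^{N+k}+D\,\delta^{N+\ell}\ \in\ [0,2A\delta^N].
\]
Its \emph{end} is $e=N+\ell+1$. A real number $x$ \emph{represents} $(N,u)$ if $|x-[N,u]|\le2\delta^e$.

\begin{lemma}\label{lem:sep}
A real number represents at most one pair $(N,u)$.
\end{lemma}

\begin{proof}
The code of $(N,u)$ has the digit string $0^N d(\alpha_0)\ldots d(\alpha_{\ell-1})D$, of length $e$. Distinct pairs have distinct strings. No string is a prefix of another, since $D$ occurs only at the end. So the strings of two distinct pairs, with ends $e$ and $e'$, first differ at a position $t<\min\{e,e'\}$. The two codes then differ by at least
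$\delta^t(1-2A\delta)\ge8\delta^{t+1}>2\delta^e+2\delta^{e'}$.
\qed\end{proof}

The next lemma shows that a register can be set with precision $\delta^e$ by moves that stop well before time $e$.

\begin{lemma}\label{lem:write}
Let $t\ge0$ and $L\ge1$ be integers, and put $e=t+2cL$ and $m=(2c-1)L$. For every real $x$ with $|x|\le\delta^t$, there are integers $b_0,\ldots,b_{m-1}\in[-q,q]$ such that
\[
\Big|x-\sum_{i<m}b_i\,\delta^{t+i}\Big|\le\delta^e/2 .
\]
\end{lemma}

\begin{proof}
Let $f$ be an element of $q^{1-m}\IZ$ nearest to $x\delta^{-t}$. Then $|f|\le1$ and $|x\delta^{-t}-f|\le q^{1-m}/2$.

We choose $b_{m-1},\ldots,b_1$ in this order. Suppose that the remainder $f_i=f-\sum_{i<k<m}b_k\delta^k$ belongs to $q^{-i}\IZ$, which is true for $i=m-1$. As $p$ is invertible modulo $q$, some $b_i\in\{0,\ldots,q-1\}$ satisfies $b_ip^i\equiv q^if_i\pmod q$. Then $f_{i-1}=f_i-b_i\delta^i$ belongs to $q^{-(i-1)}\IZ$. Finally, $b_0=f_0$ is an integer with $|b_0|\le1+2q\delta=1+2p\le q$. Thus $f=\sum_{i<m}b_i\delta^i$.

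It remains to check that $q^{1-m}\le\delta^{2cL}$. This is equivalent to $q^{L+1}\le p^{2cL}$, which holds because $p^{2cL}\ge q^{2L}$.
\qed\end{proof}

\subsection{The Protocol}

We use the following conventions. A move is available with every letter of $\Gamma$, unless we restrict its letter. The values of $y,z,\varepsilon$ that we do not mention are $0$. There is a state {\sf end} whose only moves are neutral loops.

\paragraph{Tests.}
Let $T$ be a regular set of triples $(f,u_Y,u_Z)\in(\Gamma\times\Delta\times\Delta)^+$. The \emph{test} $T$ is a part of the protocol in which all moves have a single target.
\begin{itemize}
\item It is entered in a waiting state, where the attacker may play neutral loops.
\item He then simulates a finite automaton for $T$. A transition on $(a,\alpha,\beta)$ is a move with letter $a$, $y=-d(\alpha)$ and $z=-d(\beta)$.
\item From an accepting state, he may play a move with $y=z=-D$, and then a closing move to {\sf end}.
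\item From every state of the test, a neutral move leads to {\sf end}.
\end{itemize}

We say that contents $(Y',Z')$ \emph{fit} $T$ for $w$ if there are $N$ and $u_Y,u_Z\in\Delta^\ell$ such that $(w[N,\ell],u_Y,u_Z)\in T$, $Y'$ represents $(N,u_Y)$, and $Z'$ represents $(N,u_Z)$.

\begin{lemma}\label{lem:test}
Suppose that a test $T$ is entered at time $t$ with contents $(Y',Z')$, and that no closing move has been played so far.
\begin{enumerate}
\item If the run spells $w$ and is successful, then $(Y',Z')$ fits $T$ for $w$.
\item Let $N\ge t$, $(w[N,\ell],u_Y,u_Z)\in T$ and $e=N+\ell+1$. If $Y'$ and $Z'$ are within $\delta^e/2$ of $[N,u_Y]$ and $[N,u_Z]$ respectively, then the attacker can make the run successful while spelling $w_tw_{t+1}\ldots$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the attacker starts the automaton at time $N$, reads a triple $(f,u_Y,u_Z)\in T$ of length $\ell$, and closes. The closing move occurs at time $e=N+\ell+1$, so
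\[
P=\delta^e,\qquad Y=Y'-[N,u_Y],\qquad Z=Z'-[N,u_Z].
\]
Every successful run has this form, since $P>0$. Condition~(\ref{eq:success}) then gives $-2P\le Y,Z\le P$, which proves (1). Conversely, $|Y|,|Z|\le P/2$ implies~(\ref{eq:success}), which proves (2).
\qed\end{proof}

\paragraph{Writing states.}
There are four writing states, listed in Table~\ref{tab:states}. Each writes one register: its moves put any integer of $[-q,q]$ on that register and $0$ on the other.

Such a move either loops or \emph{leaves}. The targets of a leaving move are the next state and the challenge test, so the defender decides whether to challenge. The state $A_Y$ has no challenge test. From $B_Y$ and $B_Z$, the attacker may also enter the final test by a neutral move.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|l|}
\hline
State & Writes & Next state & Challenge test & Final test\\
\hline
$A_Y$ & $Y$ & $A_Z$ & none & none\\
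$A_Z$ & $Z$ & $B_Y$ & $u_Y\in\Init$ and $(u_Y,u_Z)\in\Step$ & none\\
$B_Y$ & $Y$ & $B_Z$ & $(u_Z,u_Y)\in\Step$ & $(u_Z,f)\in\Fin$\\
$B_Z$ & $Z$ & $B_Y$ & $(u_Y,u_Z)\in\Step$ & $(u_Y,f)\in\Fin$\\
\hline
\end{tabular}
\medskip
\caption{The writing states. Each test is given by its condition on $(f,u_Y,u_Z)$.}\label{tab:states}
\end{table}

\paragraph{Admissibility.}
The state {\sf idle} has neutral loops. If $F\ne\Gamma$, it also has closing moves to a state whose only moves are neutral loops with letters outside $F$.

If $\pi$ is not empty, we add a chain of states that reads $\pi$ by neutral moves and ends in {\sf end}. At each state of this chain, every letter other than the expected one labels a closing move to {\sf end}.

\smallskip
The initial states are $A_Y$, {\sf idle}, and the first state of the chain. This completes the protocol.

\subsection{Correctness}

\begin{proof}[of Proposition~\ref{prop:cert}]
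A run from {\sf idle} or from the chain has $Y=Z=0$. It is therefore successful exactly when it contains a closing move. The attacker can achieve this while spelling $w$ exactly when $w$ is not admissible. It remains to study admissible words and runs from $A_Y$.

\smallskip
(1) Let $u_0,\ldots,u_J\in\Delta^\ell$ be a timely certificate against $w$ at position $N$, and let $e=N+\ell+1$. For $0\le j\le J+1$, define
\[
t_j=e-(2c)^{J+1-j}(\ell+3).
\]
Then $0\le t_0<\dots<t_{J+1}=N-2$, where the first inequality follows from timeliness.

The attacker always spells $w$, and waits in $A_Y$ until time $t_0$. For $j=0,\ldots,J$, he uses the moves at times $t_j,\ldots,t_{j+1}-1$ to bring the written register within $\delta^e/2$ of $[N,u_j]$. The last of these moves is a leaving move. The written register is $Y$ for even $j$ and $Z$ for odd $j$.

Let us check that this is possible. The previous content of the register is $0$, or is within $\delta^e/2$ of a code at position $N$. So the required change has absolute value at most $(2A+1)\delta^N\le\delta^{N-1}\le\delta^{t_j}$. Lemma~\ref{lem:write} applies with $t=t_j$ and $L=(2c)^{J-j}(\ell+3)$, and it uses exactly $t_{j+1}-t_j$ moves.

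If the defender challenges after $u_j$ is written, with $j\ge1$, then the registers hold $u_{j-1}$ and $u_j$ with precision $\delta^e/2$. The attacker succeeds by Lemma~\ref{lem:test}(2). If the defender never challenges, then at time $N-2$ the run is in $B_Y$ or $B_Z$. The register that this state does not write holds $u_J$, and the other holds $u_{J-1}$. The attacker enters the final test and again succeeds by Lemma~\ref{lem:test}(2).

\smallskip
(2) Suppose that there is no certificate against $w$. The defender challenges exactly when the current contents do not fit the challenge test for $w$. Assume, for a contradiction, that some run under this strategy spells $w$ and is successful.

Since $P>0$, the run enters a test. By Lemma~\ref{lem:test}(1), this is not a challenge test. So it is a final test, entered after some number $J\ge1$ of declined challenges.

At the $j$-th declined challenge, the contents fit the challenge test. Hence the register just written represents some $(N_j,u_j)$, and the other represents some $(N_j,u'_{j-1})$, with $(u'_{j-1},u_j)\in\Step$. Moreover $u'_0\in\Init$.

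The register just written does not change until the next opportunity to challenge, or until the final test. By Lemma~\ref{lem:sep}, we get $N_{j+1}=N_j$ and $u'_j=u_j$ for $1\le j<J$. For the final test, Lemmas~\ref{lem:test}(1) and~\ref{lem:sep} give $(u_J,w[N_J,|u_J|])\in\Fin$. Thus $u'_0,u_1,\ldots,u_J$ is a certificate against $w$, a contradiction.
\qed\end{proof}

\section{Undecidability of Problem~\ref{prob}}\label{sec:undec}

Adding players who own no vertex and have zero weights does not change the secure equilibria. It is therefore enough to prove the lower bounds for exactly four and six players.

\subsection{Four Players}

\begin{proof}[of Theorem~\ref{thm:four}]
Let $\mathcal M$ be a deterministic Turing machine with a one-way infinite tape, whose initial state is not halting. Write its configurations as words over an alphabet $\Delta$, padded with blanks, with the state marked in the scanned cell.

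Let $\Init$ be the set of initial configurations on empty input. Let $\Step$ be the one-step relation on configurations of equal length. Let $\Fin$ say that its first component is a halting configuration. These three languages are regular. Take $|\Gamma|=1$, $F=\Gamma$ and $\pi$ empty. The unique word $w\in\Gamma^\omega$ is admissible.

If $\mathcal M$ does not halt, there is no certificate against $w$. If it halts, its computation is a certificate at every position $N$, and is timely for large $N$. By Propositions~\ref{prop:cert} and~\ref{prop:game}, we obtain a four-player game that has a secure equilibrium with $\Disc_1\ge0$ if and only if $\mathcal M$ does not halt.
\qed\end{proof}

\subsection{Six Players}

We use the following theorem of Harel~\cite{Har86}. Given a nondeterministic Turing machine $\mathcal M$ and a state $q_f$, it is $\Sigma^1_1$-complete to decide whether $\mathcal M$ has an infinite computation on empty input that visits $q_f$ infinitely often. We call such a computation \emph{recurrent}. We may assume that the tape is one-way infinite.

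The word $w$ will describe a computation of $\mathcal M$. The difficulty is that the attacker can only exploit errors that occur late enough to have a timely certificate. We therefore slow the machine down, so that even the first error occurs late enough.

\paragraph{Slow computations.}
Let $B=9\,(2c)^4$. A configuration of length $s$ lists the $s$ cells visited so far, with the state marked in the scanned cell. A \emph{row} is such a configuration, together with a second track holding an $s$-digit counter in base $B^2$. The initial row $x_0$ has length $1$ and counter $0$.

We define a successor relation $x\to x'$ on rows. If the counter of $x$ is not maximal, it is incremented and the configuration is unchanged. Otherwise one transition of $\mathcal M$ is applied and the counter is reset to $0$. Note that $|x'|\in\{|x|,|x|+1\}$, and that a finite automaton can check $x\to x'$ by reading both words synchronously.

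A configuration of length $s-1$ persists for $B^{2(s-1)}$ rows. Hence
\begin{equation}\label{eq:slow}
x_0\to\dots\to x_i\ \text{ and }\ |x_i|=s\ge2\quad\Longrightarrow\quad i\ge B^{2(s-1)}\ge B^s .
\end{equation}

Let $\Gamma$ consist of the letters of rows and a separator $\#$. Let $F$ be the set of letters marked with $q_f$. Fix a letter $b\ne\#$ and put $\pi=b^B\#x_0\#$. A word is \emph{correct} if it has the form $b^B\#x_0\#x_1\#\ldots$ with $x_i\to x_{i+1}$ for all $i$. A correct admissible word exists if and only if $\mathcal M$ has a recurrent computation.

\paragraph{Errors.}
Let $R$ be the set of pairs $(g,h)$ of words of equal length such that $g=\#x\#$, with $x$ nonempty and without $\#$, and $h$ has no prefix $x'\#$ with $x\to x'$. This set is regular. An \emph{error} of $w$ is a factor $gh$ with $(g,h)\in R$. Its \emph{size} is $|x|$.

\begin{lemma}\label{lem:error}
A correct word has no error. A word that begins with $\pi$ and is not correct has an error of some size $s$ at a position $N\ge B^s$.
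\end{lemma}

\begin{proof}
In a correct word, every factor $\#x\#$ as above has $x=x_i$ for some $i$. It is followed by $x_{i+1}\#$, whose length is at most $|x_i|+2$. So there is no error.

Now let $w$ begin with $\pi$ and not be correct. Take the largest $i$ such that $w$ begins with $b^B\#x_0\#\ldots\#x_i\#$, where $x_0\to\dots\to x_i$. The factor $\#x_i\#$ and the $|x_i|+2$ letters after it form an error of size $s=|x_i|$. Its position $N$ is at least $B+i$. So $N\ge B^s$, trivially if $s=1$, and by~(\ref{eq:slow}) otherwise.
\qed\end{proof}

\paragraph{Certificates for errors.}
A certificate starts with a copy of $h$ aligned with $g$, where the condition $(g,h)\in R$ is regular. It then slides this copy to the right until it reaches its actual place.

Formally, let $\Delta=\Gamma\times(\Gamma\cup\{\Box\})$. We write a word over $\Delta$ as a pair of tracks. Below, $f,g,g',h$ range over $\Gamma^*$ and $\beta$ over $(\Gamma\cup\{\Box\})^*$.
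\begin{itemize}
\item $\Init$ contains the words $(gg',\,h\Box^{|g'|})$ with $(g,h)\in R$.
\item $\Step$ contains the pairs $\big((f,\beta\Box),\,(f,\Box\beta)\big)$.
\item $\Fin$ contains the pairs $\big((gg',\,\Box^{|g|}g'),\ gg'\big)$ in which $g=\#x\#$ and $x$ has no $\#$.
\end{itemize}
These three languages are regular.

\begin{lemma}\label{lem:slide}
There is a certificate against $w$ at position $N$ if and only if $w$ has an error at position $N$. If this error has size $s$ and $N\ge B^s$, then there is a timely certificate.
\end{lemma}

\begin{proof}
Along a certificate, the first track is constant and equal to a factor of $w$ at position $N$. In both $\Init$ and $\Fin$, the word $g$ is the prefix of this track that ends at its second $\#$. The letters of the second track other than $\Box$ are also preserved. They form $h$ in $\Init$ and $g'$ in $\Fin$. So $g'=h$, and the first track is an error.

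Conversely, an error $gh$ of size $s$ gives the certificate $u_j=(gh,\,\Box^jh\Box^{s+2-j})$, for $0\le j\le s+2$. Here $J=s+2$ and $\ell=2s+4$, so
\[
(2c)^{J+1}(\ell+3)=(2c)^{s+3}(2s+7)\le(2c)^{4s}\,9^s=B^s .
\]
The certificate is therefore timely when $N\geq B^s$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:six}]
\emph{Hardness.} Apply Propositions~\ref{prop:cert} and~\ref{prop:game} to the certificate system just defined. The parameters are chosen without circularity: $c$ and $B$ depend only on $\lambda$, the alphabets depend on $B$ and $\mathcal M$, and $K$ is chosen last.

If $\mathcal M$ has a recurrent computation, there is a correct admissible word. By Lemmas~\ref{lem:error} and~\ref{lem:slide}, there is no certificate against it, so it is defensible. Hence some secure equilibrium has $\Disc_1=0$.

If $\mathcal M$ has no recurrent computation, then no admissible word is correct. By the same lemmas, there is a timely certificate against every admissible word. So every word is refutable, and no secure equilibrium has $\Disc_1\ge0$.

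\smallskip
\emph{Membership.} A profile $\sigma$ can be coded by a set of integers. Its payoff $x$ is computable from $\sigma$ to any precision, so the condition $\mu\le x\le\nu$ is arithmetical in $\sigma$.

The profile is not a secure equilibrium if and only if there are players $i,j$, an integer $m\ge1$, and a play consistent with $\sigma_{-i}$ whose payoff $x'$ satisfies
\[
x'_i\ge x_i+\tfrac1m\qquad\text{or}\qquad\big(x'_i=x_i,\ \ x'\le x,\ \ x'_j\le x_j-\tfrac1m\big).
\]
For fixed $i,j,m$, all these inequalities are non-strict. A failure of the condition is therefore detected from a finite prefix of the play and a finite approximation of $x$. So the plays that satisfy it are the infinite branches of a finitely branching tree computable from $\sigma$. By K\"onig's lemma, the existence of such a branch is $\Pi^0_1$ in $\sigma$.

Being a secure equilibrium is thus arithmetical in $\sigma$, and Problem~\ref{prob} is in $\Sigma^1_1$.
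\qed\end{proof}

\begin{proof}[of Corollary~\ref{cor}]
Suppose not. Then a six-player game has a secure equilibrium with $\Disc_1\ge0$ if and only if it has a hyperarithmetical one. By Kleene's theorem, existential quantification of an arithmetical predicate over the hyperarithmetical sets defines a $\Pi^1_1$ set (see~\cite{Sac90}). A $\Sigma^1_1$-hard set would then be $\Pi^1_1$, which is impossible.
\qed\end{proof}

\section{The Case Where $1/\lambda$ Is an Integer}\label{sec:int}

Let $\lambda=1/b$ for an integer $b\ge2$. We first characterize the outcomes of secure equilibria.

For a play $\rho$ and a player $i$, let $H_i(\rho)$ be the following zero-sum game. Player $i$ and the coalition of the other players build a play $\rho'$ from $v_0$. The coalition must follow $\rho$ as long as $\rho'$ coincides with $\rho$. It wins unless $\Disc(\rho)\prec_i\Disc(\rho')$.

\begin{lemma}\label{lem:char}
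A play $\rho$ is the outcome of a secure equilibrium if and only if the coalition has a winning strategy in $H_i(\rho)$ for every $i$.
\end{lemma}

\begin{proof}
If $\rho$ is the outcome of a secure equilibrium $\sigma$, then $\sigma_{-i}$ is winning in $H_i(\rho)$. Conversely, let all players follow $\rho$. After a first departure from $\rho$ by player $i$, let the others use their winning strategy in $H_i(\rho)$. This defines a profile, since each history that leaves $\rho$ has a unique first deviator. No deviation from this profile is profitable.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:int}]
We first recall how an automaton compares a discounted sum with a threshold~\cite{BH14,BCV18}. After scaling, we need the sign of $\theta=\sum_ka_kb^{-k}-t$, where $t$ and the $a_k$ are integers and $|a_k|\le W$. Define the integers $\theta_0=-t$ and $\theta_{k+1}=b(\theta_k+a_k)$. Then
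\[
b^k\theta=\theta_k+\sum_{l\ge0}a_{k+l}\,b^{-l},
\]
and the last sum has absolute value at most $2W$. If $|\theta_k|>2W$ for some $k$, then $\theta$ has the sign of $\theta_k$. Otherwise $\theta=0$. So a deterministic automaton with $O(W)$ states finds the sign of $\theta$: it stores $\theta_k$ until it enters a positive or a negative sink.

Take the product of $n$ such automata, reading the weight differences along two plays $\rho$ and $\rho'$. Its vector of signs eventually stabilizes. This gives a deterministic B\"uchi automaton $\mathcal D_i$, of exponential size, that accepts $(\rho,\rho')$ unless $\Disc(\rho)\prec_i\Disc(\rho')$.

We now define an alternating B\"uchi automaton that reads the edges of $\rho$. Its state consists of the current vertex of $\rho'$, the state of $\mathcal D_i$, and a bit telling whether $\rho'$ still coincides with $\rho$. It chooses the next edge of $\rho'$ universally at vertices of player $i$, and existentially elsewhere. While the bit is set, the existential choice must be the edge just read. The accepting runs on $\rho$ are exactly the winning strategies of the coalition in $H_i(\rho)$.

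By Lemma~\ref{lem:char}, the outcomes of secure equilibria are the plays accepted by all $n$ of these automata. This set is effectively $\omega$-regular~\cite{MH84}. Intersecting it with the automata for the thresholds gives an alternating B\"uchi automaton of exponential size. Its emptiness can be tested in space polynomial in that size, by exploring on the fly the nondeterministic automaton of~\cite{MH84}.
\qed\end{proof}

\section{Conclusion}\label{sec:concl}

For four or more players, the constrained existence of secure equilibria in discounted games is decidable exactly when $1/\lambda$ is an integer. For every other rational $\lambda$ it is $\Sigma^1_1$-complete from six players on. A secure equilibrium always exists~\cite{DFKSV14}, but one that guarantees a given payoff to a single player may have no computable description.

Our construction needs one indifferent player and three further payoffs to test two registers in both directions. It therefore does not apply to two or three players. For these cases, with $1/\lambda$ not an integer, decidability remains open, and a decision procedure would solve the target discounted-sum problem~\cite{BMR14}. The exact degree of undecidability for four and five players is also open.

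\end{document}
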